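\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{exa}[thm]{Example}

\title[Optimal degrees of abundance]{Optimal degrees of abundance for log canonical pairs over varieties with maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

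\begin{abstract}
Let $(X,B)$ be a projective log canonical pair over a variety $Z$ with maximal Albanese dimension, and let $F$ be a very general fiber. Suppose that $m\ge3$, that $mB$ is integral, and that the image of $|m(K_F+B_F)|$ has dimension $d=\kappa_\sigma(K_F+B_F)$. If $K_F+B_F$ is big, we prove that the image of $|k(K_X+B)|$ has dimension $\kappa_\sigma(K_X+B)$ for every multiple $k>(d+1)^2m^2$ of $m$. Without bigness there is no bound in terms of $d$ and $m$. However, $k\ge(d+1)m$ always suffices after an \'etale cover of $Z$, and $k\ge2(d+1)m$ suffices if $\kappa(K_X+B)=d+\dim Z$. The three bounds are optimal for all $d\ge1$ and $m\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:(X,B)\to Z$ be a fibration of a projective log canonical (lc) pair, with very general fiber $F$, and write $K_F+B_F=(K_X+B)|_F$. The log Iitaka conjecture is the inequality
$$
\kappa(K_X+B)\ge\kappa(K_F+B_F)+\kappa(Z).
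$$
For klt pairs over abelian varieties it is due to Cao and P\u aun \cite{CP}. For $Z$ with maximal Albanese dimension, Birkar and Chen \cite{BC} constructed good minimal models of klt pairs with $K_F+B_F$ big. Building on this, Hu \cite[Theorem 1.1]{Hu} proved the following for lc pairs over such $Z$: \emph{if $K_F+B_F$ is abundant, then $K_X+B$ is abundant and the inequality holds.}

Both conclusions have since been obtained in general. Hashizume \cite{Has} proved the inequality for abundant fibers over any base. In 2026, OpenAI proved logarithmic subadditivity \cite{O2} and the existence of good minimal models \cite{O1}; see also Hu, Ji and Liu \cite{HJL}.

These theorems are asymptotic. They do not tell us which multiple of $K_X+B$ exhibits its abundance. The effective Iitaka fibration theorems \cite{BZ}, \cite{O3} give a degree depending on $\dim X$, among other data. Explicit degrees independent of $\dim X$ are known for irregular varieties under further assumptions; see \cite{CH}, \cite{LPS}, \cite{Men}, \cite{LW}. For instance, if $X$ is smooth and itself has maximal Albanese dimension, then $|4K_X|$ defines the Iitaka fibration \cite{JLT}.

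In this paper we find the optimal effective form of Hu's theorem. We work over $\C$, and boundaries have rational coefficients.

\medskip
\textbf{Abundance in a given degree.}
We call a $\Q$-Cartier divisor $D$ \emph{abundant in degree $k$} if $kD$ is integral, $|kD|\ne\emptyset$, and the image of the map given by $|kD|$ has dimension $\kappa_\sigma(D)$. Our standing assumption is as follows.

\begin{itemize}
\item[$(*)$] $f:(X,B)\to Z$ is a surjective morphism with connected fibers from a projective lc pair to a smooth projective variety with maximal Albanese dimension. The integer $m\ge2$ is such that $mB$ is integral and $K_F+B_F$ is abundant in degree $m$. We put
$$
d=\kappa_\sigma(K_F+B_F),\qquad e=(d+1)m .
$$
The letter $k$ denotes a positive multiple of $m$.
\end{itemize}

After a Stein factorization and a resolution, Hu's hypothesis says exactly that $(*)$ holds for some $m$.

\begin{thm}\label{main}
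Assume $(*)$ with $m\ge3$, and assume that $K_F+B_F$ is big. Then $K_X+B$ is abundant in every degree
$$
k>(d+1)^2m^2 .
$$
In particular, the image of $|k(K_X+B)|$ has dimension at least $\kappa(K_F+B_F)+\kappa(Z)$. If $k>e^2+e$, then $|k(K_X+B)|$ defines the Iitaka fibration.
\end{thm}

The bound does not involve $\dim Z$ or any Cartier index, and no cover of $X$ is taken.

We outline the proof. Along the directions of $\mathrm{Alb}(Z)$ in which $K_X+B$ is trivial, the family is locally constant with a finite abelian monodromy group $\Gamma$. Only the $\Gamma$-invariant forms on $F$ can extend to $X$, and the order of $\Gamma$ is not bounded in terms of $d$ and $m$. The main step, Proposition \ref{eigen}, constructs enough eigenforms in degrees independent of $\Gamma$. It uses the fact that logarithmic derivatives of eigenfunctions are invariant and have few poles. In the remaining directions we use continuous global generation, following \cite{PP} and \cite{CH}.

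\medskip
\textbf{Fibers which are not of log general type.}
For arbitrary abundant fibers we have two linear bounds.

\begin{thm}\label{variant}
Assume $(*)$.
\begin{enumerate}
\item There is a finite \'etale cover $Z'\to Z$ such that the pullback of $K_X+B$ to $X\times_ZZ'$ is abundant in every degree $k\ge e$.
\item Suppose that $\kappa(K_X+B)=d+\dim Z$, as happens when $Z$ is of general type or $K_X+B$ is big. Then $K_X+B$ is abundant in every degree $k\ge2e$, and $|k(K_X+B)|$ defines the Iitaka fibration for $k\ge3e$.
\end{enumerate}
\end{thm}

\textbf{A remark on optimality.}
The examples in Section \ref{optimal} prove the following.

\begin{prop}\label{sharp}
Fix $d\ge1$ and $m\ge2$.
\begin{enumerate}
\item There is an example satisfying $(*)$, with $K_F+B_F$ big, in which $K_X+B$ is not abundant in degree $e^2$.
\item None of the bounds $e$, $2e$, $3e$ in Theorem \ref{variant} can be lowered by $m$.
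\item For every $n$ there is an example satisfying $(*)$ in which $K_X+B$ is not abundant in any degree $k<n$.
\end{enumerate}
\end{prop}

Two points remain open. We do not know the exact threshold for the last assertion of Theorem \ref{main}; it lies between $e^2$ and $e^2+e$. We also do not know whether the bound $e^2$ holds for $m=2$. It fails for $m=1$. For these two values one can apply the theorem to a multiple of $m$.

Our proofs use the good minimal model theorem of the preprints \cite{O1}, \cite{HJL}.

\section{Preliminaries}

For singularities of pairs we follow \cite{KM}. Line bundles are written additively. We regard sections of $k(K_X+B)$ as rational $k$-canonical forms, so that automorphisms of $(X,B)$ act on them.

\medskip
\textbf{Log smooth models.}
Let $\mu:\wt X\to X$ be a log resolution of an lc pair $(X,B)$. Let $\wt B$ be the strict transform of $B$ plus the reduced exceptional divisor. Then
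$$
K_{\wt X}+\wt B=\mu^*(K_X+B)+N
$$
with $N\ge0$ exceptional. We call $(\wt X,\wt B)$ a log smooth model. If $kB$ is integral, the two pairs have the same $k$-canonical forms, locally over $X$, and on $\wt X$ their divisors are at least $\ce{kN}$.

We call such a form \emph{cuspidal} if its divisor contains every lc center of $(X,B)$. Equivalently, it vanishes along $\fl{\wt B}$. We use the same word for forms twisted by a line bundle.

\medskip
\textbf{Good minimal models.}

\begin{thm}[{\cite{O1}, \cite[Theorem 1.1]{HJL}}]\label{gmm}
Let $(X,B)$ be an lc pair, projective over a quasi-projective variety $U$. If $K_X+B$ is pseudo-effective over $U$, then $(X,B)$ has a good minimal model over $U$ which extracts no divisors. If $K_X+B$ is nef over $U$, then it is semi-ample over $U$.
\end{thm}

Suppose that $U$ is an abelian variety. Negative extremal rays are spanned by rational curves \cite[Theorem 1.1]{Fuj}, and $U$ has none. So the log canonical divisor of a minimal model over $U$ is nef, hence semi-ample.

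\medskip
\textbf{Vanishing and injectivity.}

\begin{thm}\label{van}
Let $W$ be smooth and projective, $\Delta$ a boundary with simple normal crossing (snc) support, and $L$ a line bundle.
\begin{enumerate}
\item \emph{(Ambro--Fujino, \cite[Theorem 6.3]{Fuj})} If $L\sim_\Q K_W+\Delta+h^*H$, where $h:W\to U$ is a morphism to a projective variety and $H$ is ample, then $H^i(U,h_*L)=0$ for $i>0$.
\item \emph{(Koll\'ar, \cite[10.13]{Kol})} Suppose that $\fl\Delta=0$ and $L\sim_\Q K_W+\Delta+aP$, where $a>0$ and $P$ is a semi-ample line bundle. Then a nonzero section of $P$ induces injections $H^i(W,L)\to H^i(W,L+P)$.
\end{enumerate}
\end{thm}

\textbf{Sheaves on abelian varieties.}
A coherent sheaf $\FF$ on an abelian variety $A$ is $\mathrm{IT}_0$ if $H^i(A,\FF\otimes\rho)=0$ for all $i>0$ and $\rho\in\Pic^0(A)$. The spaces $H^0(A,\FF\otimes\rho)$ then form a vector bundle on $\Pic^0(A)$. By \cite[Proposition 2.13]{PP}, for every dense open $U\subset\Pic^0(A)$ the map
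\begin{equation}\label{cgg}
\bigoplus_{\rho\in U}H^0(A,\FF\otimes\rho)\otimes\rho^{-1}\longrightarrow\FF
\end{equation}
is surjective. In particular, if $\FF\ne0$, then every twist $\FF\otimes\rho$ has a nonzero section.

\section{Proof of The Main Theorem}

The set-up and the first three lemmas do not require $K_F+B_F$ to be big.

\begin{setup}\label{setup}
Assume $(*)$. Put $D=K_X+B$ and $D_F=D|_F$, and let $\alpha:X\to A=\mathrm{Alb}(Z)$ be the induced morphism. Then $F$ is a connected component of a very general fiber of $X\to\alpha(X)$. From now on we use only $\alpha$.

We replace $(X,B)$ by a good minimal model over $A$, which does not change the sheaves $\alpha_*\OO_X(kD)$. Now $D$ is semi-ample. It defines a contraction $g:X\to Y$ with $\dim Y=\kappa_\sigma(D)$. If $D_F$ is big, we pass further to the lc model over $A$, so that $(g,\alpha):X\to Y\times A$ is finite.

A general fiber $G$ of $g$ satisfies $K_G+B_G\sim_\Q0$. Hu's theorem gives $\kappa(\alpha(G))\le0$, so $\alpha(G)$ is a translate of an abelian subvariety $A_0$ by \cite[\S10]{Uen}. Abelian subvarieties do not deform, so $A_0$ is independent of $G$. Let $\beta:X\to A_1=A/A_0$ be the induced morphism. It factors rationally through $Y$.

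Let $X_0\supset F$ be a connected component of a very general fiber of $X\to\beta(X)$, and let $Y_0=g(X_0)$. We have $\dim X_0=\dim F+\dim A_0$. Since $g$ contracts the Iitaka fibers of $D_F$, we have $\dim G\ge\dim F-d+\dim A_0$. Hence
\begin{equation}\label{dims}
\dim Y_0\le d,\qquad \dim Y\le d+\dim Z-\dim A_0 .
\end{equation}

Kodaira's lemma on a model of $Y$ gives $D\sim_\Q\beta^*H+E$, with $H$ an ample $\Q$-divisor on $A_1$ and $E\ge0$. Fix a log smooth model $\mu:(\wt X,\wt B)\to X$ which also resolves $E$. Write $\wt D=K_{\wt X}+\wt B=\mu^*D+N$. We keep the letters $\alpha,\beta,g$ for the maps from $\wt X$, and put $\wt X_0=\mu^{-1}(X_0)$.

Let $S$ be the sum of the components of $\fl{\wt B}$ contained in $\Supp\mu^*E$. For torsion $\tau\in\Pic^0(A)$ we set
$$
L(k,\tau)=k\wt D-S+\alpha^*\tau,\qquad \FF(k,\tau)=\beta_*L(k,\tau).
$$
There are countably many pairs $(k,\tau)$. So, by generic base change, every section of $L(k,\tau)$ on $\wt X_0$ comes from a local section of $\FF(k,\tau)$.
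\end{setup}

The next lemma is a variant of the positivity statements in \cite{LPS}, \cite{Jia}, \cite{Men}.

\begin{lem}\label{it0}
Every $\FF(k,\tau)$ is $\mathrm{IT}_0$.
\end{lem}

\begin{proof}
Let $S'$ be the sum of the components of $\fl{\wt B}$ outside $\Supp(N+\mu^*E)$. For a small rational $\epsilon>0$ put
$$
\Psi=\fl{\wt B-S'+(k-1)N+\epsilon\mu^*E}.
$$
Coefficientwise, $S\le\Psi\le\max\{S,\ce{kN}\}$. Therefore $\FF(k,\tau)$ is also the direct image of $k\wt D-\Psi+\alpha^*\tau$. This line bundle is $\Q$-linearly equivalent to
$$
K_{\wt X}+\Delta+(k-1-\epsilon)\mu^*D+\epsilon\beta^*H
$$
for an snc boundary $\Delta$. Since $k\ge2$ and $D$ is semi-ample, the third term can be absorbed into $\Delta$. Now apply Theorem \ref{van}(1) with the ample divisors $\epsilon H+\rho$, $\rho\in\Pic^0(A_1)$.
\end{proof}

\begin{lem}[cf.\ \cite{PP}, \cite{CH}]\label{product}
Let $k=k_1+k_2$, and suppose that $\FF(k_1,\tau)$ and $\FF(k_2,-\tau)$ are nonzero.
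\begin{enumerate}
\item Let $C\subset\wt X$ be a curve through a general point $w$ of $\wt X_0$. If $|kD|$ contracts $C$, then $C\subset\wt X_0$, and $H^0(\wt X_0,L(k_1,\tau))$ restricts to a one-dimensional space on $C$.
\item Suppose that the ratios of sections of $L(k_1,\tau)$ on $\wt X_0$ generate $\C(Y_0)$. Suppose also that $(k_1,\tau)=(k',\tau')+(k'',\tau'')$ with $\FF(k',\tau')$ and $\FF(k'',\tau'')$ nonzero. Then $|kD|$ defines the Iitaka fibration.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L_1=L(k_1,\tau)$ and $L_2=L(k_2,-\tau)$, so that $L_1+L_2\le k\wt D$. By Lemma \ref{it0} and \eqref{cgg}, if $\FF(k',\tau')\ne0$, then a general point is not a base point of $L(k',\tau')+\beta^*\rho$ for $\rho$ in a dense open subset of $\Pic^0(A_1)$.

(1) We replace $C$ by its normalization. For $\rho$ in a dense open set $U$, both $L_1+\beta^*\rho$ and $L_2-\beta^*\rho$ have sections which are nonzero at $w$. All products of such sections have the same divisor on $C$. Hence $H^0(L_1+\beta^*\rho)$ restricts to a line on $C$, and the divisor of this line takes only finitely many values.

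It follows that $\Pic^0(A_1)\to\Pic^0(C)$ is trivial. Thus $\beta(C)$ is a point and $C$ maps into $\wt X_0$. The lines now define a morphism $U\to\PP H^0(C,L_1)$ with finite image, so it is constant. The assertion follows from \eqref{cgg}.

(2) Take $w,w'$ in a suitable dense open subset of $\wt X$, with $g(w)\ne g(w')$. Any $\rho$ is a sum of two general elements of $\Pic^0(A_1)$. The decomposition of $(k_1,\tau)$ therefore shows that $w$ is not a base point of any $L_1+\beta^*\rho$. By the exact sequence
$$
0\to\beta_*(\mathfrak m_wL_1)\to\beta_*L_1\to\C\to0,
$$
the first sheaf is $\mathrm{IT}_0$. It generates $L_1$ at $w'$. Indeed, this is the hypothesis if $w,w'$ lie in the same connected component of a fiber of $\beta$, and it is clear otherwise.

So for general $\rho$ some section of $L_1+\beta^*\rho$ vanishes at $w$ but not at $w'$. Multiplying it by a section of $L_2-\beta^*\rho$ which is nonzero at $w'$, we see that $|kD|$ separates the two points.
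\end{proof}

We turn to the fiber. Up to the end of Proposition \ref{eigen}, we write $B$ for the boundary of $F$ and $D=K_F+B$.

\begin{lem}\label{fibre}
Let $(F,B)$ be a projective log smooth pair with $mB$ integral, $m\ge2$, whose Iitaka fibration is a morphism $F\to V$ with $\dim V=d$. Let $x_0,\dots,x_d\in H^0(mD)$ be nonzero sections such that the $t_i=x_i/x_0$, $1\le i\le d$, are algebraically independent. Let $S\le\fl B$ be a reduced divisor vertical over $V$, and put $e=(d+1)m$.

Then the functions $s/x_0^{d+1}$, for $s\in H^0(eD-S)$, span $\C(V)$ over $\C(t_1,\dots,t_d)$. In particular $H^0(kD-S)\ne0$ for $k\ge e$, and its ratios generate $\C(V)$ for $k\ge e+m$.
\end{lem}

\begin{proof}
On a higher log smooth model, the $x_i$ define a morphism $\phi:F\to\PP^d$. We may write $mD\sim M+\Phi$, where $M=\phi^*\OO(1)$, $\Phi$ is the fixed part, and $B+\Phi$ has snc support. Let $S'$ be the sum of the components of $\fl B$ which dominate $\PP^d$ and are not in $\Phi$. Put
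$$
\Psi=\fl{B-S'+\tfrac{m-1}m\Phi},\qquad L=mD-\Psi .
$$
Then $\Psi\ge S$, and $L\sim_\Q K_F+\Delta+\frac{m-1}mM$ for an snc boundary $\Delta$. By Theorem \ref{van}(1), the sheaf $\phi_*L\otimes\OO(d)$ is $0$-regular, hence globally generated.

Over the generic point of $\PP^d$ we have $\Psi\le\Phi$, so $\phi_*L$ contains $\phi_*M$ there. The generic stalk of $\phi_*\OO_F$ is $\C(V)$. Since $L+dM\le eD-S$, the first assertion follows. For the second, multiply by monomials in the $x_i$.
\end{proof}

\begin{lem}\label{adjoint}
Let $F$ be smooth and projective of dimension $d$, and let $Q$ be a big integral divisor. Let $u_1,\dots,u_d$ be algebraically independent rational functions whose polar divisors are bounded by effective integral divisors $P_1,\dots,P_d$. Then the sections of $K_F+Q+\sum P_i$ take arbitrary values on a general fiber of $(u_1,\dots,u_d)$.
\end{lem}

\begin{proof}
Take a resolution $\nu:F'\to F$ on which each $u_i$ is a morphism to $\PP^1$, with general fiber $M_i$. We may assume that $\nu^*Q\sim_\Q H+\Psi$, with $H$ ample and $\Psi\ge0$ snc. Restrict $K_{F'}+\nu^*Q-\fl\Psi+\sum M_i$ successively to $M_1$, $M_1\cap M_2$, and so on. Each restriction is surjective on global sections by Kawamata--Viehweg vanishing. Since $\nu^*P_i-M_i$ is linearly equivalent to an effective divisor, the lemma follows.
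\end{proof}

The following is the toric analogue of a classical fact on Gauss maps of subvarieties of abelian varieties \cite{GH}.

\begin{lem}\label{gauss}
Let $W\subset\Gm^n$ be a closed subvariety of dimension $d$ on which the first $d$ coordinates $t_1,\dots,t_d$ are algebraically independent. Let $\delta_i$ be the extension of $t_i\partial/\partial t_i$ to $\C(W)$, and let $T$ be the identity component of the stabilizer of $W$. Then the functions $\delta_i(z)/z$, where $z$ runs over the coordinates, are $T$-invariant and generate a field of transcendence degree $d-\dim T$.
\end{lem}

\begin{proof}
The conormal space at a general point is spanned by the forms
$$
\dlog z-\sum_i\frac{\delta_i(z)}z\dlog t_i .
$$
So these functions define the Gauss map of $W$, which is $T$-invariant.

Let $\Phi$ be the component of its fiber through a very general point $w$. Let $T'$ be the smallest subtorus having a translate which contains $\Phi$. A conormal vector at $w$ extends to an invariant form $\sum a_z\dlog z$, and this form vanishes on $\Phi$. Taking residues on a normal compactification of $\Phi$ gives $\sum a_z\dv(z)=0$. Thus $(a_z)$ is a complex combination of characters which are constant on $\Phi$, and so it annihilates $\mathrm{Lie}\,T'$.

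Hence $\mathrm{Lie}\,T'$ is tangent to $W$ at $w$. There are countably many subtori and $w$ is very general, so $T'\subset T$. Therefore $\Phi$ lies in a $T$-orbit.
\end{proof}

\begin{prop}\label{eigen}
Let $(F,B)$ be a projective lc pair of dimension $d\ge1$. Suppose that $m\ge3$, that $mB$ is integral, and that $|mD|$ defines a generically finite map. Let $\Gamma$ be a finite abelian subgroup of $\mathrm{Aut}(F,B)$, and put $e=(d+1)m$.
\begin{enumerate}
\item There are algebraically independent $u_1,\dots,u_d\in\C(F)^\Gamma$ and nonzero eigensections $\sigma_i$ of $m(e+1)D$ such that $\sigma_i$ and $u_i\sigma_i$ are cuspidal sections of $m(e+1)D$.
\item If $k\ge dem$, then every character of $\Gamma$ occurs among the cuspidal sections of $kD$.
\item If $k>e^2$, then for every character the ratios of the corresponding cuspidal eigensections of $kD$ generate $\C(F)^\Gamma$.
\end{enumerate}
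\end{prop}

\begin{proof}
\emph{Step 1: coordinates.}
Choose eigensections $x_0,\dots,x_d$ of $mD$ such that the $t_i=x_i/x_0$ are algebraically independent. Choose an eigenbasis $s_j$ of $H^0(eD)$ and put $z_j=s_j/x_0^{d+1}$. By Lemma \ref{fibre}, the $t_i$ and $z_j$ map $F$ birationally onto a closed subvariety $W$ of a torus $\Gm^n$. The group $\Gamma$ acts on $W$ by translations. We replace $(F,B)$ by an equivariant log smooth model which maps to the closure of $W$ in $\PP^n$.

Put
$$
\omega=\dlog t_1\wedge\dots\wedge\dlog t_d,\qquad K_F=\dv(\omega),
$$
$$
\Xi=\dv(x_0\cdots x_d)\sim eD,\qquad R=K_F+\Xi .
$$
These divisors are $\Gamma$-invariant. A wedge product of logarithmic differentials has at most simple poles, so $R\ge0$. Note that
\begin{equation}\label{class}
m(e+1)D\sim mR+mB .
\end{equation}

\emph{Step 2: invariants of the first kind.}
Let $T$ and $\delta_i$ be as in Lemma \ref{gauss}. Put $r=\dim T$ and $W_1=W/T$, so that $W\cong T\times W_1$. Among the functions $u=\delta_i(z_j)/z_j$ we can choose a transcendence basis of $\C(W_1)$. They are $\Gamma$-invariant, since $\Gamma$ commutes with $\delta_i$ and multiplies $z_j$ by constants. The form
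$$
u\omega=\pm\dlog z_j\wedge\bigwedge_{l\ne i}\dlog t_l
$$
has at most simple poles, all on $\Xi+\dv(s_j)$. So the polar divisor of $u$ is bounded by
\begin{equation}\label{first}
P=R+\dv(s_j)\sim R+\Xi .
\end{equation}

\emph{Step 3: invariants of the second kind.}
Suppose that $r>0$. Consider the components of $B$ which are divisors on the generic fiber of $W\to W_1$. Let $q\in\C(W_1)[T]$ be a reduced equation for their union.

We claim that $q$ is not an eigenfunction of a one-dimensional subtorus $T'\subset T$. Otherwise, no component of $B$ is a divisor on the generic fiber $\Gm$ of $W\to W/T'$. Every section of $kD$ is then a regular pluricanonical form along this fiber. As $(F,B)$ is lc, its poles at $0$ and $\infty$ have order at most $k$. So all ratios of such sections lie in $\C(W/T')$. This contradicts the bigness of $D$.

By the claim, over a general point of $W_1$ the graph of $q$ in $T\times\Gm$ has finite stabilizer. Let $v$ run over a basis of $\mathrm{Lie}\,T$. Lemma \ref{gauss}, applied to this graph, shows that the $r$ functions $u=v(q)/q$ are algebraically independent over $\C(W_1)$.

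They are $\Gamma$-invariant. Indeed, each $\gamma\in\Gamma$ commutes with $T$, so $\gamma^*q$ has the same zeros and the same $T$-weights as $q$. Hence $\gamma^*q/q\in\C(W_1)$, and $v$ annihilates this field.

Next we bound the poles. The derivation $v$ is a constant combination of the $\delta_i$, so $u\omega=\dlog q\wedge\iota_v\omega$ has at most simple poles. We show that they lie on $\Xi+R+B$. Suppose that a prime divisor $C$ outside this set is a pole. At the generic point of $C$, the map $(t_1,\dots,t_d)$ to $\Gm^d$ is defined and \'etale, and $v$ is regular. Hence $\mathrm{ord}_Cq\ne0$ and $v$ is not tangent to $C$.

Since $v$ annihilates $\C(W_1)$, the valuation $\mathrm{ord}_C$ is trivial on this field. The weights of the $t_i$ span the character group of $T$ over $\Q$, so all characters of $T$ are units at $C$. Thus $C$ has a center on the generic fiber of $W\to W_1$. This center is a divisor, because the $t_i|_C$ generate a field of transcendence degree $d-1$. Now $\mathrm{ord}_Cq\ne0$ means that $C$ is a component of $B$, a contradiction.

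Consequently the polar divisor of $u$ is bounded by
\begin{equation}\label{second}
P=K_F+\Xi+R+\ce B=2R+\ce B .
\end{equation}

\emph{Step 4: proof of (1).}
Steps 2 and 3 give algebraically independent invariants $u_1,\dots,u_d$, with $\Gamma$-invariant bounds $P_1,\dots,P_d$ for their poles. By \eqref{class}, the divisor $J_i=m(e+1)D-\fl B-P_i$ satisfies
\begin{equation}\label{rest}
J_i\sim
\begin{cases}
(m-2)R+(K_F+mB-\fl B)&\text{in case \eqref{first}},\\
(m-2)R+(mB-\ce B-\fl B)&\text{in case \eqref{second}}.
\end{cases}
\end{equation}
In the second case the right side is effective, since $mB$ is integral. In the first case it equals
$$
(m-3)R+K_F+Q+\Xi,\qquad Q=K_F+mB-\fl B\ge D .
$$
This has a nonzero section, by Lemma \ref{adjoint} applied to the functions $x_0/x_i$.

So the sections of $m(e+1)D$ with divisor at least $\fl B+P_i$ form a nonzero $\Gamma$-module. Any eigenvector in it serves as $\sigma_i$.

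\emph{Step 5: proof of (2) and (3).}
Since $m\ge3$, formula \eqref{rest} shows that each $J_i-R$ is pseudo-effective. Put $Q'=kD-\fl B-K_F-\sum P_i$. Using $K_F\sim R-eD$ and $e=dm+m$, we find
$$
Q'\sim(k-dem+m)D+\sum_i(J_i-R)+(d-1)(R+\fl B).
$$
Hence $Q'$ is big for $k\ge dem$. By Lemma \ref{adjoint}, the cuspidal sections of $kD$ take arbitrary values on a general fiber of $(u_1,\dots,u_d)$. This fiber is a union of free $\Gamma$-orbits, and restriction to it is equivariant. So every character occurs, and each eigenspace separates the orbits in the fiber. This proves (2).

If $k>e^2$, then
\begin{equation}\label{sum}
k\ge e^2+m=dem+m(e+1).
\end{equation}
By (2), each eigenspace of cuspidal sections of $kD$ contains $\sigma_is$ and $u_i\sigma_is$ for some $s\ne0$. Its ratios therefore include all the $u_i$. As it also separates the orbits in a general fiber, (3) follows.
\end{proof}

We return to Set-up \ref{setup}. The next lemma follows the idea of \cite[Theorem 13]{Kaw}.

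\begin{lem}\label{structure}
Suppose that $D_F$ is big. There is a finite abelian subgroup $\Gamma$ of $\mathrm{Aut}(F,B_F)$ such that $\C(Y_0)=\C(F)^\Gamma$ and the following holds. For every character $\chi$ of $\Gamma$ there is a torsion $\tau\in\Pic^0(A)$ such that, for all $k$ and all $j\in\mathbb Z$, the cuspidal $\chi^j$-eigensections of $kD_F$ give sections of $L(k,j\tau)$ on $\wt X_0$ with the same ratios.
\end{lem}

\begin{proof}
Identify $\alpha(X_0)$ with $A_0$. A general fiber $G$ of $X_0\to Y_0$ is finite over $A_0$, and $K_G+B_G\sim_\Q0$. By the ramification formula and purity of the branch locus, $B_G=0$ and $G\to A_0$ is \'etale. Hence the finite map $X_0\to Y_0\times A_0$ is \'etale over $U\times A_0$ for some smooth dense open $U\subset Y_0$.

We have $\pi_1(U\times A_0)=\pi_1(U)\times\pi_1(A_0)$. So after base change by a suitable multiplication map $[n]:A_0\to A_0$, this \'etale cover is pulled back from $U$. By normality, the base change of $X_0$ is the product of $A_0$ with a normal scheme finite over $Y_0$. Comparing fibers over $A_0$, we see that one component is $F\times A_0$.

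Thus $F\times A_0\to X_0$ is an \'etale Galois cover with group $\Gamma'\subset A_0[n]$. The projection to $F$ is the Stein factorization of the map to $Y_0$, so $\Gamma'$ acts diagonally. Since $B_G=0$, the boundary pulls back to $B_F\times A_0$. Let $\Gamma$ be the image of $\Gamma'$ in $\mathrm{Aut}(F,B_F)$. The connectedness of $G$ gives $\C(Y_0)=\C(F)^\Gamma$.

Regard $\chi$ as a character of $\Gamma'$ and extend it to $A_0[n]$. The corresponding eigensheaf of $[n]_*\OO_{A_0}$ is a torsion line bundle, which is the restriction of a torsion $\tau\in\Pic^0(A)$. Translations fix the volume form of $A_0$. Hence $H^0(X_0,kD+j\alpha^*\tau)$ is the $\chi^j$-eigenspace of $H^0(F,kD_F)$.

The lc centers of $F\times A_0$ are the products of those of $F$ with $A_0$. So cuspidal sections correspond to cuspidal sections, and these vanish along $S|_{\wt X_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
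If $d=0$, then $F$ and $Y_0$ are points, and every $\FF(k,0)$ is nonzero by Lemma \ref{structure}. Lemma \ref{product}(2) gives the Iitaka fibration for $k\ge3m$. This suffices, since $e^2\ge3m$.

Let $d\ge1$ and $k>e^2$. Take $\Gamma$ from Lemma \ref{structure} and $u_i,\sigma_i$ from Proposition \ref{eigen}. Let $\tau_i$ correspond to the character of $\sigma_i$. By \eqref{sum} and Proposition \ref{eigen}(1), (2), the sheaves
$$
\FF(m(e+1),\tau_i)\quad\text{and}\quad\FF(k-m(e+1),-\tau_i)
$$
are nonzero. In particular $|kD|\ne\emptyset$.

Let $C$ be a curve through a very general point of $\wt X_0$ which is contracted by $|kD|$. By Lemma \ref{product}(1), it lies in $\wt X_0$ and every $u_i$ is constant on it. The $u_i$ define a generically finite map on $Y_0$, so $g(C)$ is a point. Therefore the image of $|kD|$ has dimension $\dim Y=\kappa_\sigma(D)$. This is at least $\kappa(D_F)+\kappa(Z)$ by Hu's theorem.

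Finally, let $k>e^2+e$. Lemma \ref{fibre} gives a nonzero cuspidal section of $eD_F$, hence a cuspidal eigensection. So $\FF(e,\tau)\ne0$ for the corresponding $\tau$. By Proposition \ref{eigen}(3), the ratios of sections of $L(k-e,-\tau)$ on $\wt X_0$ generate $\C(Y_0)$. Moreover
$$
(k-e,-\tau)=(e,\tau)+(k-2e,-2\tau),
$$
and $\FF(k-2e,-2\tau)\ne0$ because $k-2e\ge e^2-em=dem$. Lemma \ref{product}(2) completes the proof.
\end{proof}

\section{Variants}

\subsection*{Variant: \'etale covers of the base}

For the exact constants in Theorem \ref{variant} we must also extend forms which are not cuspidal. We start from the following theorem of Meng \cite[Theorem 1.1]{Men}, which builds on \cite{LPS}; see also Jiang \cite{Jia}.

\emph{If $(W,\Delta)$ is a projective klt pair, $\alpha:W\to A$ is a morphism to an abelian variety, and $L\sim_\Q K_W+\Delta$ is a line bundle, then $\alpha_*L$ becomes globally generated after pullback by an isogeny.}

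The Chen--Jiang decomposition behind this theorem can fail for lc pairs \cite{BA}, so we use a filtration instead.

\begin{lem}\label{split}
Let $(X,S+\Delta)$ be a projective log smooth pair with $\fl{S+\Delta}=S$. Let $L\sim_\Q K_X+S+\Delta$ be a line bundle, and let $\alpha:X\to A$ be a morphism to an abelian variety. Let $\II_i$ be the ideal of the locus lying on more than $i$ components of $S$, with $\II_{-1}=0$. Then the image of
$$
\alpha_*(\II_iL)\longrightarrow\alpha_*(\II_iL/\II_{i-1}L)
$$
is a direct summand of the target.
\end{lem}

\begin{proof}
Put $M=L-K_X-S$. A Kawamata cover followed by an \'etale cover gives a finite map $\nu:X'\to X$ such that $X'$ is smooth, $\nu^*S$ is reduced and snc, $\nu^*\Delta$ is integral, and $\nu^*M\sim\nu^*\Delta$.

The divisor $\nu^*\Delta$ lies between $0$ and the ramification divisor. This gives maps $\omega_X\otimes M\to\nu_*\omega_{X'}\to\omega_X\otimes M$, the second induced by the trace, whose composite is multiplication by $\deg\nu$. So $L$ is a direct summand of $\nu_*\omega_{X'}(\nu^*S)$. Since $\nu$ is flat and the $\II_i$ pull back to the corresponding ideals on $X'$, we may assume that $L=\omega_X(S)$.

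We now use Saito's theory \cite{Sai1}, \cite{Sai2}. Let $n=\dim X$, let $j:X\setminus S\to X$ be the inclusion, and put $\mathcal M=j_*\Q^H_{X\setminus S}[n]$. For right $\mathcal D$-modules we have $F_{-n-1}\mathcal M=0$ and $F_{-n}W_{n+i}\mathcal M=\II_iL$. By strictness of projective direct images, our map is $F_{-n}$ of
$$
\mathcal H^0\alpha_+W_{n+i}\mathcal M\longrightarrow\mathcal H^0\alpha_+\mathrm{gr}^W_{n+i}\mathcal M .
$$
The target is a polarizable pure Hodge module, hence semisimple. So the image is a direct summand. The lemma follows because $F_{-n}$ is an exact functor.
\end{proof}

\begin{lem}\label{extend}
Let $(X,B)$ be a projective lc pair, $D=K_X+B$, and $\alpha:X\to A$ a morphism to an abelian variety. Let $l\ge2$ be an integer with $lB$ integral. Then $\alpha_*\OO_X(lD)$ is generated by the images of $H^0(X,lD+\alpha^*\tau)\otimes\tau^{-1}$, for $\tau\in\Pic^0(A)$ torsion.
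\end{lem}

\begin{proof}
By decomposing into characters, it suffices to prove global generation after an isogeny. We may assume that the sheaf is nonzero, and then that $D$ is semi-ample by Theorem \ref{gmm}. Disconnected covers below are treated componentwise.

Choose $n$ with $|nlD|$ free, and a general member $\Theta$. Consider the associated cyclic cover
$$
\nu:X'=\mathrm{Spec}_X\bigoplus_{i=0}^{n-1}\OO_X(-ilD)\longrightarrow X .
$$
We have $K_{X'}+\nu^*B=\nu^*(D+\frac{n-1}n\Theta)$, so $(X',\nu^*B)$ is lc. The direct image of the line bundle $L=\nu^*(nlD)$ has $\OO_X(lD)$ as a summand. Also $L\sim_\Q c(K_{X'}+\nu^*B)$ with $c=nl/(1+(n-1)l)>1$. After a dlt blow-up, it is therefore enough to treat a semi-ample line bundle $L\sim_\Q cD$, $c>1$, on a dlt pair.

Take a log resolution $\mu:X''\to X$ which is an isomorphism over the generic points of the lc centers. Write $K_{X''}+S+\Delta=\mu^*D+E$, where $S$ is the strict transform of $\fl B$, $\fl\Delta=0$, and $E\ge0$ is integral and exceptional. Put $L''=\mu^*L+E$, so that $\alpha_*L''=\alpha_*L$.

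For a stratum $W$ of $S$, including $W=X''$, let $S_W$ be the union of the smaller strata in $W$. Put
$$
N_W=L''|_W-S_W\sim_\Q K_W+\Delta|_W+(1-\tfrac1c)\mu^*L|_W .
$$
By Meng's theorem we may assume, after an isogeny, that all $\alpha_*N_W$ are globally generated. We claim that
\begin{equation}\label{inj}
H^1(A,\alpha_*N_W)\to H^1(A,\alpha_*(L''|_W))\quad\text{is injective.}
\end{equation}

We may assume that $N_W$ has a nonzero section. The stratum $W$ maps birationally onto the normal variety $\mu(W)$, and no component of $S_W$ is contracted. The divisor $E|_W$ is contracted, since the different is effective. Pushing the section forward and pulling it back, we obtain a section of $\mu^*L|_W$ vanishing on $S_W$. By Theorem \ref{van}(2), the map $H^1(W,N_W)\to H^1(W,N_W+S_W)$ is injective. The Leray spectral sequence now gives \eqref{inj}.

Put $\mathcal G=\alpha_*L''$ and $\mathcal G_i=\alpha_*(\II_iL'')$. We have $\II_iL''/\II_{i-1}L''=\bigoplus N_W$, where $W$ runs over the strata of codimension $i$. Add a general member of $|(1-\frac1c)\mu^*L|_\Q$ to $\Delta$ and apply Lemma \ref{split}. It shows that $\mathcal G_i/\mathcal G_{i-1}$ is a direct summand of $\bigoplus\alpha_*N_W$, hence globally generated. By \eqref{inj}, the composite
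$$
\mathcal G_i/\mathcal G_{i-1}\to\mathcal G/\mathcal G_{i-1}\to\bigoplus\alpha_*(L''|_W)
$$
is injective on $H^1$. Therefore $H^0(\mathcal G/\mathcal G_{i-1})\to H^0(\mathcal G/\mathcal G_i)$ is surjective. By descending induction on $i$, the sheaf $\mathcal G$ is globally generated.
\end{proof}

We use Set-up \ref{setup} again. By Lemma \ref{extend} there are nonzero sections
\begin{equation}\label{xi}
x_i\in H^0(X,mD+\alpha^*\tau_i),\qquad 0\le i\le d,
\end{equation}
with $\tau_i$ torsion, whose ratios $x_i/x_0$, $i\ge1$, are algebraically independent on $F$. Since $E|_F\sim_\Q D_F$ and $D_F$ is semi-ample, the restriction of $S$ to $\mu^{-1}(F)$ is vertical for the Iitaka fibration of $D_F$. So Lemma \ref{fibre} applies to it.

\begin{proof}[Proof of Theorem \ref{variant}(1)]
By Lemma \ref{fibre}, $\alpha_*\OO(e\wt D-S)\ne0$. Lemma \ref{extend} for the pair $(\wt X,\wt B-\frac1eS)$ gives a torsion $\tau$ with $\FF(e,\tau)\ne0$. By Lemma \ref{it0}, for each torsion $\rho\in\Pic^0(A_1)$ we can choose a nonzero section $\xi_\rho$ of $eD+\alpha^*\tau+\beta^*\rho$.

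Suitable powers of the ratios $\xi_\rho/\xi_0$ and $x_i/x_0$ are rational functions on $Y$. Let $\Lambda\subset\C(Y)$ be the field they generate. Let $C$ be a curve through a very general point on which they are all constant. Then every $\beta^*\rho$ is trivial on the normalization of $C$. Torsion points are dense, so $\beta(C)$ is a point, and we may assume that $C\subset X_0$. By \eqref{dims}, the powers of the $x_i/x_0$ define a generically finite map on $Y_0$. Hence $g(C)$ is a point. Thus $\Lambda$ has transcendence degree $\dim Y$.

Finitely many of our functions generate $\Lambda$. Choose $n$ which annihilates $\tau$, the $\tau_i$, and the finitely many $\rho$ involved. Let $Z'$ be the base change of $Z$ by $[n]:A\to A$. On the corresponding cover of $X$, these $\xi_\rho$ and the $x_ix_0^d$ are sections of the pullback of $eD$. So the pullback of $D$ is abundant in degree $e$. For $k>e$, multiply by a power of $x_0$.
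\end{proof}

\subsection*{Variant: maximal Kodaira dimension}

\begin{proof}[Proof of Theorem \ref{variant}(2)]
By \eqref{dims} we have $A_0=0$. Thus $\beta=\alpha$ and $X_0=F$. By Lemma \ref{fibre}, $\FF(k,0)\ne0$ for $k\ge e$, and the ratios of sections of $L(k,0)$ on $\wt X_0$ generate $\C(Y_0)$ for $k\ge e+m$.

If $k\ge3e$, we apply Lemma \ref{product}(2) with $k_2=e$ and $k_1=e+(k-2e)$. It shows that $|kD|$ defines the Iitaka fibration.

Now let $k\ge2e$. Consider the monomials $x^a$ of degree $(k-e)/m$ in the sections \eqref{xi}. Every twist of $\FF(e,0)$ has a section. So for each $a$ there is a nonzero section $\xi_a$ of $L(e,-\sum a_i\tau_i)$, and $\xi_ax^a\in H^0(kD)$.

Let $C$ be a curve through a very general point which is contracted by $|kD|$. By Lemma \ref{product}(1) with $k_1=e$, it lies in $\wt X_0$, and the $\xi_a|_C$ are proportional. Hence the $x^a|_C$ are proportional, and each $x_i/x_0$ is constant on $C$. So $g(C)$ is a point, and $D$ is abundant in degree $k$.
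\end{proof}

\section{A remark on optimality}\label{optimal}

We prove Proposition \ref{sharp}. Suppose that a finite abelian group $\Gamma$ acts on a projective lc pair $(F,B_F)$. Embed $\Gamma$ in an abelian variety $A$ and put
\begin{equation}\label{susp}
(X,B)=(F\times A,\,B_F\times A)/\Gamma\longrightarrow Z=A/\Gamma .
\end{equation}
The action is free. So $(X,B)$ is lc with fiber $(F,B_F)$, and $\kappa_\sigma(K_X+B)=\kappa_\sigma(K_F+B_F)$. Moreover
$$
H^0(X,k(K_X+B))=H^0(F,k(K_F+B_F))^\Gamma .
$$

\begin{exa}[The bound $e^2$]
Put $n=e+1$ and $q=x_0^n+\dots+x_d^n$. Let $F=\PP^d$, $B_F=\frac1m\{q=0\}$, and $\Gamma=\mu_n^{d+1}/\mu_n$. Then $m(K_F+B_F)\sim\OO(1)$, so \eqref{susp} satisfies $(*)$ with $K_F+B_F$ ample.

Let $\omega$ be the invariant volume form of the torus in $\PP^d$. For $k=jm$, a basis of $H^0(k(K_F+B_F))$ consists of the forms
$$
x^a(x_0\cdots x_d)^kq^{-j}\omega^k,\qquad |a|=j .
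$$
Such a form is invariant exactly when $a_i+k\equiv0\pmod n$ for all $i$. For $k=e^2$ this says that $a_i\equiv e\pmod n$. Since $j=(d+1)e$, the only solution is $a=(e,\dots,e)$. Thus $h^0(e^2(K_X+B))=1$, whereas $\kappa_\sigma(K_X+B)=d\ge1$.
\end{exa}

\begin{exa}[The bounds $e$, $2e$, $3e$]
Let $(Z,o)$ be an elliptic curve. Put
$$
\mathcal R_j=\bigoplus_{|a|=j}x_0^{a_0}\cdots x_d^{a_d}\,\OO_Z\big((\min_ia_i)\,o\big),\qquad X=\mathrm{Proj}_Z\bigoplus_{j\ge0}\mathcal R_j .
$$
Over $Z\setminus\{o\}$ this is the product with $\PP^d$. If $t$ is a local parameter at $o$, then near the fiber $X_o$ it is the normal toric hypersurface $x_0\cdots x_d=tw$, where $\deg w=d+1$. The fiber $X_o$ is reduced, and the toric boundary is $X_o+S$ with $S=\{w=0\}$. Hence $(X,S)$ is lc and $K_X+S\sim0$.

Let $\Theta$ be the divisor of a general linear form in the $x_i$. These forms have the single base point $x_0=\dots=x_d=0$. It lies outside $S$. Near it, $X$ is analytically $\C^{d+1}/\mu_{d+1}$ and $\Theta$ is the image of a hyperplane. So $(X,B)$ is lc for $B=S+\frac1m\Theta$.

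We have $m(K_X+B)\sim\Theta$, which restricts to $\OO(1)$ on $F=\PP^d$. Moreover $H^0(X,jm(K_X+B))=H^0(Z,\mathcal R_j)$. In particular $K_X+B$ is big. We compare three ranges of $j$.

\begin{itemize}
\item If $j<d+1$, then $\mathcal R_j$ is trivial. On every \'etale cover the image has dimension $d$.
\item If $j<2(d+1)$, then $\min a_i\le1$. All global sections have constant coefficients, so the image of $X$ has dimension $d$.
\item If $j<3(d+1)$, then $\min a_i\le2$. All global sections are invariant under the involution $-1$ of $Z$, so the map is not birational.
\end{itemize}
\end{exa}

\begin{exa}[No bound without bigness]
For $n\ge3$, let $F\subset\PP^1\times\PP^{n-1}$ be the following base change of the Dwork pencil:
$$
s_0^3(y_1^n+\dots+y_n^n)=s_1^3\,y_1\cdots y_n .
$$
It is smooth where $s_0\ne0$. Along $s_0=0$ it has the local form $s_0^3u=y_1\cdots y_j$, where $u$ is a unit or a further coordinate. These singularities are normal, toric and Gorenstein, hence canonical. By adjunction $K_F\sim\OO(1,0)$. So $K_F$ is abundant in every degree, with $d=1$.

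Let $\zeta\in\Gamma=\mu_n$ act by $s_1\mapsto\zeta s_1$ and $y_1\mapsto\zeta^{-3}y_1$. For $k<n$, the monomials of degree $k$ in $s_0,s_1$ have distinct characters. So \eqref{susp} has $h^0(kK_X)\le1$, although $\kappa_\sigma(K_X)=1$. For $d>1$, take the product with a smooth hypersurface of degree $d+2$ in $\PP^d$.
\end{exa}

\begin{exa}[The case $m=1$]
Let $F$ be the genus two curve $y^2=x^5+1$, with $B_F=0$ and $\Gamma=\mu_{10}$. Then $K_F$ is abundant in degree $1$, and $e^2=4$. The map $F\to F/\Gamma=\PP^1$ has branching orders $2,5,10$. So the invariant $5$-canonical forms are the sections of a line bundle on $\PP^1$ of degree $-10+2+4+4=0$. Hence in \eqref{susp} the divisor $K_X$ is not abundant in degree $5$.
\end{exa}

\end{document}
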